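# Likelihood ratio inference for the mode of an arbitrary log-concave density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the null behavior of the likelihood ratio statistic for the mode of a log-concave density on $\mathbb R$. Nothing is assumed beyond log-concavity, and the density may change with the sample size $n$. Doss and Wellner obtained a pivotal limit when the log-density has a continuous, strictly negative second derivative at the mode. In general the answer depends on an explicit index $\rho_n$ of the imbalance between the two sides of the mode. The statistic is tight if and only if $\rho_n$ is bounded, and its limit laws then come from a Gaussian white noise problem. This proves the conjecture of Doss and Wellner for flat modes, and it also covers cusps and modal intervals. If $\rho_n\to\infty$, the statistic is asymptotically normal with mean $\kappa\rho_n$ and variance $\sigma^2\rho_n$, for universal constants $\kappa,\sigma>0$. Hence no fixed critical value is valid for all log-concave densities, whereas $\kappa\log n+z_\alpha\sigma\sqrt{\log n}$ gives asymptotic size exactly $\alpha$ over the whole null hypothesis.

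*Keywords:* mode, likelihood ratio, log-concave, Wilks phenomenon, uniform coverage.

## 1. Introduction and overview: the null distribution without curvature

Write $\mathcal P$ for the upper semicontinuous log-concave densities on $\mathbb R$, and $\mathcal P_m$ for those that attain their maximum at $m$. Let $X_1,\dots,X_n$ be i.i.d. with density $f_0=e^{\varphi_0}$ and empirical measure $\mathbb P_n$. Let $\hat f_n$ and $\hat f_n^0$ be the maximum likelihood estimators over $\mathcal P$ and $\mathcal P_m$. The likelihood ratio statistic for the hypothesis $f_0\in\mathcal P_m$, and the associated confidence sets, are
$$2\log\lambda_n\equiv2\log\lambda_n(m)=2n\,\mathbb P_n(\log\hat f_n-\log\hat f_n^0),\qquad J_n(d)=\{m:2\log\lambda_n(m)\le d\}.$$

Doss and Wellner (2019a, Theorem 1.1) proved that $2\log\lambda_n$ has a universal null limit $\mathbb D$ if $\varphi_0$ is twice continuously differentiable at $m$ and $\varphi_0''(m)<0$. They conjectured a limit $\mathbb D_k$ when the first nonzero derivative at $m$ has order $k$. They also suggested guarding against flat modes with a quantile of $\mathbb D_k$ for a large $k$, and they left uniformity of the coverage open. Our goal is to describe the null distribution for every $f_0\in\mathcal P_m$. Both $f_0$ and $m$ may depend on $n$.

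Standardize the log-density by
$$\psi_0(x)=\varphi_0\Big(m+\frac{x}{nf_0(m)}\Big)-\varphi_0(m),$$
and, with $\sup\emptyset=1$, define
$$N_\pm=\sup\{x\ge1:|\psi_0(\pm x)|\le x^{-1/2}\},$$
$$N_\pm^*=\sup\{x\ge1:\psi_0(\pm x)\ge-1,\ \ 2\psi_0(\pm x/2)-\psi_0(\pm x)\le x^{-1/2}\}.$$
Roughly, $N_\pm$ counts the observations on one side of $m$ over which $\varphi_0$ cannot be told from a constant. Likewise $N_\pm^*$ counts those over which it cannot be told from a line. Put
$$N=N_+\wedge N_-,\qquad L_\pm=N_\pm^*\wedge(N_+\vee N_-),\qquad \rho_n=\log\frac{L_+}{N}+\log\frac{L_-}{N}.\tag{1.1}$$
Then $|\log(N_+/N_-)|\le\rho_n\le2|\log(N_+/N_-)|$.

Let $\mathcal G$ be the class of closed concave functions $g:\mathbb R\to[-\infty,0]$ that vanish at $0$, are finite near $0$, and tend to $-\infty$ at $\pm\infty$. We write $(A,B)$ for the interior of $\{g>-\infty\}$. Convergence to $g$ means pointwise convergence on $\mathbb R\setminus\{A,B\}$. Section 3 associates with each $g\in\mathcal G$ a finite random variable $\mathbb D(g)$.

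**Theorem 1.1** (Balanced modes). *Let $f_0\in\mathcal P_m$.*

*A. If $s_n^{1/2}\psi_0(s_n\,\cdot)\to g\in\mathcal G$ for some $s_n>0$, then $2\log\lambda_n\to_d\mathbb D(g)$. If $\rho_n$ is bounded, every subsequence has a further subsequence along which this hypothesis holds.*

*B. Let $f_0$ be fixed. Suppose that $\varphi_0(m)-\varphi_0(m+t)$ is regularly varying as $t\downarrow0$, with real index $k\ge1$, and that*
$$\frac{\varphi_0(m)-\varphi_0(m-t)}{\varphi_0(m)-\varphi_0(m+t)}\to\theta\in(0,\infty).$$
*Then $2\log\lambda_n\to_d\mathbb D_{k,\theta}\equiv\mathbb D(-t_+^k-\theta t_-^k)$.*

The case $k=2$, $\theta=1$ contains the theorem of Doss and Wellner and requires no second derivative. Proposition 3.2 identifies $\mathbb D_{k,1}$ with their conjectured $\mathbb D_k$. The Laplace density has $k=\theta=1$. If the modal interval is $[m-a,m+b]$ with $a,b>0$, Part A applies with $g=0$ on $[-a,b]$ and $g=-\infty$ elsewhere.

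In the remaining cases there is a Wilks phenomenon of a different kind.

**Theorem 1.2** (Unbalanced modes). *There are universal constants $\kappa>0$ and $\sigma^2\in[2\kappa,4\kappa]$ such that, whenever $f_0\in\mathcal P_m$ and $\rho_n\to\infty$,*
$$\frac{2\log\lambda_n-\kappa\rho_n}{\sigma\sqrt{\rho_n}}\to_dN(0,1).$$

The constants are defined in Proposition 4.3. Both theorems allow arbitrary sequences of densities, so they have uniform consequences. Let $z_\alpha$ be the upper $\alpha$-quantile of $N(0,1)$.

**Corollary 1.3.** *Let $0<\alpha<1$.*

*A. Under the null hypothesis, $2\log\lambda_n=O_p(1)$ if and only if $N_+/N_-$ is bounded away from $0$ and $\infty$. If $\rho_n\to\infty$, then $P(m\in J_n(d))\to0$ for every fixed $d$.*

*B. For each $b\ge1$ there is a fixed critical value with asymptotic level $\alpha$ uniformly over the null densities satisfying $1/b\le N_+/N_-\le b$. These include all log-concave densities symmetric about $m$.*

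*C. With $d_{n,\alpha}=\kappa\log n+z_\alpha\sigma\sqrt{\log n}$,*
$$\lim_{n\to\infty}\ \inf_{m\in\mathbb R}\ \inf_{f_0\in\mathcal P_m}P_{f_0}\big(m\in J_n(d_{n,\alpha})\big)=1-\alpha.$$

**Example 1.4.** Take $m=0$. For each density below, $\rho_n=\beta\log n+O(1)$. Thus $2\log\lambda_n/\log n\to_p\kappa\beta$, and any fixed critical value has limiting coverage zero.

| density | order of $N_+$ | order of $N_-$ | order of $N_-^*$ | $\beta$ |
|---|---|---|---|---|
| uniform on $[0,1]$ | $n$ | $1$ | $1$ | $1$ |
| half-normal | $n^{4/5}$ | $1$ | $1$ | $4/5$ |
| exponential | $n^{2/3}$ | $1$ | $1$ | $2/3$ |
| $\propto\exp(-t_+^2-t_-)$ | $n^{4/5}$ | $n^{2/3}$ | $n$ | $4/15$ |
| $\propto\exp(-t_+^4-t_-^3)$ | $n^{8/9}$ | $n^{6/7}$ | $n^{6/7}$ | $2/63$ |

The last density is positive and twice continuously differentiable on $\mathbb R$.

Pivotal likelihood ratios under shape constraints go back to Banerjee and Wellner (2001). For the mode of a log-concave density, Deng, Han and Sen (2023) found another pivot, again under strict curvature. Paul and Kuchibhotla (2025) gave finite-sample confidence sets for unimodal distributions by other methods. We know of no earlier null limit theory for $2\log\lambda_n$ outside the strictly curved case. Normal limits for likelihood ratios under convex constraints appear, in the Gaussian sequence model, in Han, Sen and Shen (2022).

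Our proofs use three earlier ideas. The error bounds localize the Marshall-type inequalities of Dümbgen, Rufibach and Wellner (2007) and Kim, Guntuboyina and Samworth (2018). The comparison of two estimators rests on an integration by parts used by Groeneboom, Jongbloed and Wellner (2001) and by Doss and Wellner (2019a). We express it as monotonicity of a flux, in the manner of Saint-Venant decay estimates. Asymptotic normality comes from the limit theorem of Goldstein, Nourdin and Peccati (2017) for projections on cones.

Section 2 gives the error bounds and Section 3 the limit processes. Section 4 splits the statistic into main and remainder terms and deduces the results above. Section 5 lists open questions. The longer proofs are in Appendix A, and three analytic lemmas are in Appendix B.

### 1.1 Notation and terminology

The statistic is affine invariant, so we replace $X_i$ by $nf_0(m)(X_i-m)$ from now on. The observations then have law $\nu/n$, where $\nu(dx)=e^{\psi_0(x)}dx$ and $\psi_0\le\psi_0(0)=0$. Almost surely they are distinct and nonzero. Derivatives are right derivatives unless marked otherwise. The positive constants $C,c$ are universal unless they refer to a fixed $g$.

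Concavity gives
$$|\psi_0(\pm x)|\ge xN_\pm^{-3/2}\ \ (x>N_\pm),\qquad |\psi_0(\pm x)|\le xN_\pm^{-3/2}\ \ (0\le x\le N_\pm,\ N_\pm>1).\tag{1.2}$$
From this and the definitions,
$$N_\pm\le N_\pm^*\le N_\pm^{3/2},\qquad \tfrac12N_\pm^*\,1\{N_\pm^*>1\}\le\nu(\pm[0,\infty))\le2N_\pm^{3/2}.\tag{1.3}$$

Let $\hat\psi=\log(n\hat f_n)$ and $\hat\psi^0=\log(n\hat f_n^0)$, and let $\psi$ stand for either. Define the signed measures
$$M=n\mathbb P_n-\nu,\qquad E(dx)=(e^{\psi}-e^{\psi_0})\,dx,\qquad R=M-E,$$
and the function
$$Z(t)=\int(t-x)_+\,dR\quad(t<0),\qquad Z(t)=\int(x-t)_+\,dR\quad(t>0).$$
Its two versions are written $\hat Z$ and $Z^0$.

We use the following characterizations (Dümbgen and Rufibach 2009, Section 2; Doss and Wellner 2019b, Section 2.3). For $n\ge2$, both estimators are piecewise linear. The domain of $\hat\psi$ is $S=[X_{(1)},X_{(n)}]$, and that of $\hat\psi^0$ is the convex hull of $S\cup\{0\}$. Endpoints count as knots. We have $R(\mathbb R)=0$, so $Z'(t)=R(-\infty,t]$, and
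$$Z\ge0,\qquad Z=0\text{ at every nonzero knot}.\tag{1.4}$$
The function $\hat Z$ is continuous at $0$ and vanishes at all knots of $\hat\psi$. Also $Z^0(0\pm)=0$ unless $(\hat\psi^0)'(0\pm)=0$.

Since $Z\ge0$ and $Z'$ has jumps of size at most $1$, we have $|Z'(\tau)|\le1$ whenever $Z(\tau-)=Z(\tau+)=0$. In particular, if $[\tau_-,\tau_+]$ is the set of maximizers of $\psi$, then
$$Z(\tau_--)=Z(\tau_++)=0,\qquad |Z'(\tau_-)|\wedge|Z'(\tau_+)|\le1.\tag{1.5}$$

## 2. Local error bounds

Put $w=1-\psi_0$. With $I$ and $J$ ranging over intervals, define
$$\omega(I)=1+\sup_{J\subset I}\Big|\int_Jw\,dM\Big|,\qquad \Omega(x_0,d)=\sup_{I\ni x_0}\frac{\omega(I)}{1+\nu(I)/d},\qquad\Omega(d)=\Omega(0,d).$$
Then $\Omega(d)$ is nondecreasing and $\Omega(d)/d$ is nonincreasing. The next two results hold for both estimators and every $f_0\in\mathcal P_m$. They are proved in Appendix A.1.

**Theorem 2.1.** *Let $n\ge2$, $d\ge1$ and $\psi_0(x_0)\ge-1$.*

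*A. For every interval $I\ni x_0$ with $\nu(I)\le d$, bounded or not,*
$$\sup_{J\subset I}\big(|E(J)|+|R(J)|\big)\le C\,\Omega(x_0,d).$$

*B. For every $p<\infty$, $\|\Omega(x_0,d)\|_p\le C_p\sqrt d$.*

**Lemma 2.2.** *A. Let $I$ be a compact interval of length $T$ on which $\psi_0\ge-1$. Suppose $|E(J)|\le\eta T$ for all $J\subset I$, where $\eta\le c$. Divide $I$ into $16$ equal parts. Each of the $14$ inner parts contains a point where $|\psi-\psi_0|\le C\eta$. If also $|\psi_0-l|\le\eta$ on $I$ for an affine $l$, then $u=\psi-l$ satisfies*
$$u\le C\eta\ \text{ on }I,\qquad |u|+T|u'|\le C\eta\ \text{ on the middle half of }I.$$

*B. If $T\ge2N_\pm$, $\eta\ge0$ and $\psi\ge-\eta$ on $\pm[T/2,T]$, then*
$$1\wedge TN_\pm^{-3/2}\le C\{\eta+\Omega(T)/T\}.$$

## 3. Unconstrained and constrained limit processes for a general drift

Fix $g\in\mathcal G$ and a two-sided Brownian motion $W$. Consider random pairs $(\phi,\zeta)$ of the following kind. The function $\phi$ is finite and concave on $(A,B)$. The function $\zeta\ge0$ is $C^1$ on $(A,B)\setminus\{0\}$, and $\zeta'$ extends continuously across $0$. Moreover:

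1. $d\zeta'=dW+(g-\phi)\,dt$.
2. $\zeta$ vanishes at every nonzero point of the support of the measure $-\phi''$.
3. At a finite endpoint of $(A,B)$, both $\zeta$ and $\zeta'$ tend to $0$. If $\pm\infty$ is an endpoint, then $\sup_{0\le\pm t\le T}|\zeta'(t)|=O_p(\sqrt T)$ as $T\to\infty$.

Such a pair is an *unconstrained solution* if $\zeta$ is continuous at $0$ and condition 2 also holds at $0$. It is a *constrained solution* if $\phi$ is maximal at $0$ and $\zeta(0\pm)\phi'(0\pm)=0$.

The function $\zeta$ is the gap between the twice integrated observation $g\,dt+dW$ and its invelope. The unconstrained process is due to Groeneboom, Jongbloed and Wellner (2001) for quadratic $g$, and to Balabdaoui, Rufibach and Wellner (2009) for even powers. Chen and Wellner (2016) treat a linear truth on an interval. The constrained process for quadratic $g$ is due to Doss and Wellner (2019b).

**Theorem 3.1.** *A. There are an almost surely unique unconstrained solution $(\hat\phi,\hat\zeta)$ and an almost surely unique constrained solution $(\hat\phi^0,\zeta^0)$. Both are measurable functions of $W$. For bounded $I\subset(A,B)$ they satisfy*
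$$\Big\|\sup_{t,t'\in I}|\zeta'(t)-\zeta'(t')|\Big\|_p\le C_p|I|^{1/2}.\tag{3.1}$$

*B. Suppose $s=s_n$ and $s^{1/2}\psi_0(s\,\cdot)\to g$. Put $\phi_n(t)=s^{1/2}\psi(st)$ and $\zeta_n(t)=s^{-3/2}Z(st)$. Then $(\phi_n,\zeta_n,\zeta_n')\to_d(\phi,\zeta,\zeta')$ locally uniformly on $(A,B)$, jointly for the two estimators.*

*C. Let $D=\zeta^0-\hat\zeta$. Almost surely $Q_\infty\equiv D'D''-DD'''$ tends to $0$ at $A$ and at $B$, and*
$$\mathbb D(g)\equiv\int_A^B(\hat\phi-\hat\phi^0)^2\,dt-2\int_{(A,B)}\hat\zeta\;d(\hat\phi^0)'\in[0,\infty).\tag{3.2}$$

The next result recovers the form of the limit conjectured by Doss and Wellner (2019a).

**Proposition 3.2.** *If $g(t)=-b(t_+^k+\theta t_-^k)$ with $k>1$ and $b,\theta>0$, then almost surely*
$$\mathbb D(g)=\lim_{T\to\infty}\int_{-T}^T\{\hat\phi(t)^2-\hat\phi^0(t)^2\}\,dt.$$

By Brownian scaling, the law does not depend on $b$. The proofs are in Appendices A.2 and A.3.

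## 4. Proofs of Theorems 1.1 and 1.2

### 4.1 The basic decomposition

Let $\delta=\hat\psi-\hat\psi^0$ on $S$. On the interior of $S$ put
$$\hat\mu=-\hat\psi'',\qquad\mu^0=-(\hat\psi^0)'',\qquad D=Z^0-\hat Z,\qquad Q=D'\delta-D\delta'.$$
Define a nonnegative function and a nonnegative measure on $\mathbb R$ by
$$\mathrm{kl}=\delta e^{\hat\psi}1_S-e^{\hat\psi}+e^{\hat\psi^0},\qquad\Gamma(dx)=\mathrm{kl}\,dx+\hat Z\,d\mu^0.$$

**Proposition 4.1.** *We have $\log\lambda_n=\Gamma(\mathbb R)$. For $x$ in the interior of $S$,*
$$\Gamma(x,\infty)\le|Q(x)|\ \text{ if }x>0,\qquad\Gamma(-\infty,x]\le|Q(x)|\ \text{ if }x<0.$$

*Proof.* The unconstrained residual measure $\hat R$ annihilates affine functions, and $\int\hat Z\,d\hat\mu=0$. Hence $\int\delta\,d\hat R=\int\hat Z\,d\mu^0$. Since $e^{\hat\psi}$ and $e^{\hat\psi^0}$ have equal integrals,
$$\log\lambda_n=\int\delta\,d\hat R+\int_S\delta e^{\hat\psi}\,dx=\Gamma(\mathbb R).$$
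Away from $0$ we have $D''=e^{\hat\psi}-e^{\hat\psi^0}$. So (1.4) gives
$$dQ=D''\delta\,dx-D\,d\delta'=(e^{\hat\psi}-e^{\hat\psi^0})\delta\,dx+\hat Z\,d\mu^0+Z^0\,d\hat\mu\ \ge\ d\Gamma,$$
where the inequality uses $e^\delta\ge1+\delta$. If $x>0$, both domains end at $X_{(n)}$, where $D=D'=0$. Integrating over $(x,X_{(n)})$ proves the first bound. The second is symmetric. ∎

Thus the whole remainder beyond a point $x$ is controlled by the estimators at $x$.

### 4.2 Proof of Theorem 1.1

Choose $A<a<0<b<B$ such that both limit processes are almost surely differentiable at $a$ and $b$. By Fubini's theorem almost every choice works. On $[a,b]$, Theorem 3.1B gives, uniformly,
$$2s\,\mathrm{kl}(st)=(\hat\phi_n-\hat\phi_n^0)^2(t)+o_p(1).$$
Convergence of concave functions implies convergence of their derivatives wherever the limit is differentiable. Therefore $2\Gamma(sa,sb]$ converges in distribution to (3.2) with both integrals restricted to $(a,b]$. For the same reason $Q(sa)\to_dQ_\infty(a)$ and $Q(sb)\to_dQ_\infty(b)$. By Proposition 4.1,
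$$0\le2\log\lambda_n-2\Gamma(sa,sb]\le2|Q(sa)|+2|Q(sb)|$$
with probability tending to one. Letting $a\downarrow A$ and $b\uparrow B$, and using Theorem 3.1C, proves that $2\log\lambda_n\to_d\mathbb D(g)$.

If $\rho_n$ is bounded, then $N_+\asymp N_-\to\infty$ by (1.3). Put $g_n=N_+^{1/2}\psi_0(N_+\,\cdot)$. By (1.2), the $g_n$ are uniformly bounded near $0$ and decrease at least linearly, uniformly, outside a compact set. Helly's theorem gives subsequential limits in $\mathcal G$. This proves Part A.

In Part B, $h_n=N_+/(nf_0(m))\to0$, and $|\psi_0(N_+)|=N_+^{-1/2}$ for large $n$. Hence
$$g_n(t)=-\frac{\varphi_0(m)-\varphi_0(m+h_nt)}{\varphi_0(m)-\varphi_0(m+h_n)}\to-t_+^k-\theta t_-^k,$$
and Part A applies. ∎

### 4.3 Proof of Theorem 1.2

Write $\rho=\rho_n$. By reflection assume $N=N_-$, so that $L_+=N_+$. Let $K=\rho^\varepsilon$, where $\varepsilon>0$ is a small universal constant fixed in Appendix A.4. Put $N'=N\vee K^4$. We call the right side *active*, and we call the left side active if $N\ge K^4$. On an active side define
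$$l_\pm(x)=x\,\psi_0(\pm L_\pm)/L_\pm,\qquad\hat u_\pm(x)=\hat\psi(\pm x)-l_\pm(x).$$

For a Brownian motion $W$ and $0<a\le b$, let
$$V(a,b)=\sup_\chi\Big\{2\int_a^b\chi\,dW-\int_a^b\chi^2\,dx\Big\}.$$
The supremum is over finite nonnegative combinations of the functions $x\mapsto-(t-x)_+$ with $2a\le t\le b$. Thus $V(a,b)$ is the squared norm of the projection of white noise on a cone. By scaling, its law depends only on $h=\log(b/a)$. Denote its mean and variance by $\mathsf m(h)$ and $\mathsf v(h)$.

**Proposition 4.2.** *Let $\rho\to\infty$. On a suitable probability space there are independent Brownian motions $W_\pm$ and events $\mathcal E_n$, with $P(\mathcal E_n^c)=O(\rho^{-p})$ for every $p$, on which the following hold for large $n$.*

*A. (Remainder terms.)*
$$\Big|2\log\lambda_n-\sum_{\mathrm{active}}\int_{N'/2}^{L_\pm/2}\hat u_\pm^2\,dx\Big|\le\rho^{1/4}.$$

*B. (Main terms.) On each active side, with $V_\pm$ built from $W_\pm$,*
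$$\Big|\int_a^b\hat u_\pm^2\,dx-V_\pm(a,b)\Big|\le\rho^{1/4}\qquad\text{whenever }N'/2\le a\le b\le L_\pm/2.$$

**Proposition 4.3.** *There are $\kappa>0$ and $\sigma^2\in[2\kappa,4\kappa]$ such that, for all $h\ge0$,*
$$|\mathsf m(h)-\kappa h|\le C(1+h)^{1/4},\qquad|\mathsf v(h)-\sigma^2h|\le C(1+h)^{3/4}.$$

These are proved in Appendices A.4 and A.5. We also use Theorem 1.1(1) of Goldstein, Nourdin and Peccati (2017). It states that the squared norm $U$ of the projection of a standard Gaussian vector on a closed convex cone satisfies
$$2\,\mathbb EU\le\operatorname{Var}U\le4\,\mathbb EU,\tag{4.1}$$
and that $(U-\mathbb EU)/\sqrt{\operatorname{Var}U}\to_dN(0,1)$ along any sequence of cones with $\mathbb EU\to\infty$.

Let $U_n=\sum_{\mathrm{active}}V_\pm(N'/2,L_\pm/2)$. By Proposition 4.2, $2\log\lambda_n=U_n+O_p(\rho^{1/4})$. Also
$$\sum_{\mathrm{active}}\log(L_\pm/N')=\rho+O(\log\rho),$$
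because an inactive left side has $N\le K^4$ and $L_-\le K^6$. Proposition 4.3 now gives $\mathbb EU_n=\kappa\rho+O(\rho^{1/4})$ and $\operatorname{Var}U_n\sim\sigma^2\rho$.

Restricting the parameters $t$ to a sufficiently fine finite set changes $U_n$ by at most $1$ in $L^2$, by dominated convergence. The resulting variable is the squared norm of a Gaussian projection on a finite-dimensional product cone. The cited limit theorem completes the proof. ∎

### 4.4 Proof of Corollary 1.3

Both theorems hold along subsequences, which gives Part A. If Part B failed, some sequence of densities in the stated classes would have a statistic that is not tight, contrary to Part A.

For Part C, (1.1) and (1.3) give $\rho_n\le\log(N_+\vee N_-)\le\log(2n)$. Take any sequence of null densities. Along a subsequence with bounded $\rho_n$, the rejection probability tends to $0$. Along one with $\rho_n\to\infty$, we have $d_{n,\alpha}\ge\kappa\rho_n+z_\alpha\sigma\sqrt{\rho_n}-O(1)$, so the upper limit of the rejection probability is at most $\alpha$. The uniform density with $m$ at an endpoint has $\rho_n=\log n$ and attains $\alpha$. ∎

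## 5. Further problems and potential developments

The simulations of Doss and Wellner (2019a) suggest that $\mathbb D_{k,1}$ increases stochastically with $k$. We have not proved this. Corollary 1.3B shows that one critical value serves all symmetric densities, but it does not identify the least favorable one.

Using $d_{n,\alpha}$ in practice requires numerical values of $\kappa$ and $\sigma$, which we have not computed. They can be estimated by simulating $V(a,b)$. Since $\rho_n\le\log(2n)$, the normal approximation should be expected to set in slowly.

Power against local alternatives, and data-driven choices between the two calibrations, are not treated here.

## Appendix A. Proofs

### A.1 Proofs of the local error bounds

If $h$ is affine on $J$ and $0\le h\le bw$ there, then
$$\Big|\int_Jh\,dM\Big|\le b\,\omega(J).\tag{A.1}$$
Indeed, $w$ is convex, so the sets $\{h/w>y\}$ are intervals, and we integrate over $0<y<b$. In particular $|M(J)|\le\omega(J)$.

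*Proof of Theorem 2.1B.* Fix an interval $I\ni x_0$ and $p\ge2$. Symmetrization, followed by the inequalities of Lévy, Khintchine and Rosenthal, gives
$$\|\omega(I)\|_p\le1+C_p\Big\|\Big(\sum_iw^2(X_i)1_I(X_i)\Big)^{1/2}\Big\|_p\le C_p(1+\nu(I))^{1/2}.$$
The last step uses Lemma B.1(a). Let $I_j$ be the largest interval with $\nu$-mass at most $2^jd$ on each side of $x_0$. Then $\Omega(x_0,d)\le2\sum_{j\ge0}2^{-j}\omega(I_j)$, and the claim follows. ∎

*Proof of Theorem 2.1A.* Write $\Omega=\Omega(x_0,d)$, and let $E_+$ and $E_-$ be the positive and negative parts of $E$. Every interval $J$ meeting $I$ satisfies
$$\omega(J)\le\omega(J\cup I)\le\gamma(J)\equiv\Omega\{2+\nu(J)/d\}.$$
By reflection assume $\Lambda\equiv Z(0+)-Z(0-)\ge0$.

Call a knot $\tau$ *regular* if $Z(\tau-)=Z(\tau+)=0$ or if it is an endpoint of the domain. At a regular knot,
$$-1\le R(-\infty,\tau)\le0\le R(-\infty,\tau]\le1.\tag{A.2}$$
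A *block* is the interval $[\tau,\tau']$ between consecutive regular knots. If $\Lambda=0$, all knots are regular. If $\Lambda>0$, call the block with $\tau\le0<\tau'$ *central*. On it, $\psi$ is constant to the right of $0$, and $0$ is the only possible irregular knot.

On a block, the function $\int(x-t)_+\,dR=Z(t)+\Lambda1\{t<0\}$ is minimal at $t=\tau'$. With (A.2) this gives the first of the inequalities
$$\int_{(t,\tau']}(x-t)\,dR\ge0,\qquad\int_{[\tau,t)}(t-x)\,dR\ge0\qquad(\tau\le t\le\tau').\tag{A.3}$$
The second follows in the same way, except that in the central block it requires $t\le0$.

Put $r=e^{\psi-\psi_0}-1$, so that $dE=r\,d\nu$. The function $r$ is convex wherever $\psi$ is affine. In the central block it is nondecreasing on $[0,\tau']$. So on each block, $r$ is nonincreasing up to some point $t^*$ and nondecreasing afterwards, and $t^*\le0$ in the central block.

**Step 1: the positive part.** We claim that $E_+(J)\le C\gamma(J)$ for every subinterval $J$ of a block such that $J$ meets $I$. Let $J'=J\cap[t^*,\tau']\cap\{r>0\}$, which we may assume has positive length. Put $t=\inf J'$ and $J''=[t,\tau']$. Let $\bar x$ be the $\nu$-average of $x-t$ over $J''$. Chebyshev's inequality for monotone functions, (A.3), (A.1) and Lemma B.1(b) give
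$$\bar x\,E(J'')\le\int_{J''}(x-t)\,dE\le\int_{J''}(x-t)\,dM\le C\bar x\,\omega(J'').$$
As $r$ is nondecreasing on $J''$,
$$E(J')\le\frac{\nu(J')}{\nu(J'')}E(J'')\le C\frac{\nu(J')}{\nu(J'')}\gamma(J\cup J'')\le C\gamma(J).$$
The part to the left of $t^*$ is handled by the second inequality in (A.3).

**Step 2: the negative part.** Let $P$ meet $I$. Suppose that $P$ is a block, or that $0$ is an irregular knot and $P$ is the part $[\tau,0]$ of the central block. Then $R(\operatorname{int}P)\le0$ by (A.2). In the second case we also use $Z(0-)=0$, which forces $R(-\infty,0)\le0$. Hence $E_-(P)\le E_+(P)+\omega(P)$, and Step 1 gives $|E|(P)\le C\gamma(P)$.

If $\psi$ is affine on $P$, Lemma B.1(c) gives
$$r\ge-Cw\,\gamma(P)/\nu(P)\tag{A.4}$$
on $P$. Since $\int_Iw\,d\nu\le Cd$ by Lemma B.1(a), we get
$$E_-(P\cap I)\le C\gamma(P)\{1\wedge d/\nu(P)\}\le C\Omega.$$

It remains to treat $[0,\tau']$ when $0$ is an irregular knot. Take $P$ to be the whole central block, and apply Lemma B.1(c) to whichever of $[\tau,0]$ and $[0,\tau']$ has more $\nu$-mass. If it is $[0,\tau']$, then (A.4) holds there. Otherwise (A.4) holds at $0$, where $w=1$, and hence on $[0,\tau']$ by monotonicity. As before, $E_-([0,\tau']\cap I)\le C\Omega$.

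**Step 3: conclusion.** We now have $|E|(P\cap I)\le C\Omega$ for every block $P$. An interval $J\subset I$ splits into at most five intervals. At most two lie outside the domain of $\psi$, where $R=0$. At most two lie within blocks. The remaining one joins two regular knots, so its $R$-mass has absolute value at most $2$. Since $|M|\le2\Omega$ on subintervals of $I$ and $\Omega\ge1$, the theorem follows. ∎

*Proof of Lemma 2.2.* For Part A, each of the $16$ parts has $\nu$-mass at least $T/(16e)$, so it meets the domain of $\psi$. The mean value theorem for integrals gives an interior point of each inner part with $|e^{\psi-\psi_0}-1|\le16e\eta$. The chords of $u$ through the points in parts $2,4$ and in parts $13,15$ bound its one-sided derivatives on the middle half. The bound on $|u|$ there follows, and a tangent line gives the upper bound on $I$.

For Part B, (1.2) gives $e^\psi-e^{\psi_0}\ge1-\eta-\exp(-TN_\pm^{-3/2}/2)$ on $\pm(T/2,T]$. Integrate and apply Theorem 2.1A. ∎

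### A.2 Proof of Theorem 3.1

**The flux and Part C.** Let $(\phi_i,\zeta_i)$, $i=1,2$, be solutions of either type driven by the same $W$. Put $\mu_i=-\phi_i''$, $D=\zeta_2-\zeta_1$ and $Q=D'D''-DD'''$. Away from $0$ we have $D''=\phi_1-\phi_2$, and
$$-D\,dD'''=\zeta_1\,d\mu_2+\zeta_2\,d\mu_1\ge0,\qquad dQ=(\phi_1-\phi_2)^2dt+\zeta_1\,d\mu_2+\zeta_2\,d\mu_1.\tag{A.5}$$
If $B=\infty$, condition 3 and Fatou's lemma give
$$\liminf_{T\to\infty}\,T^{-1/2}\sup_{[0,T]}(|\zeta_1'|+|\zeta_2'|)<\infty\quad\text{a.s.}\tag{A.6}$$
So Lemma B.2 applies whether or not $B$ is finite, and $Q(B-)=0$. By symmetry $Q(A+)=0$. Thus $dQ$ has finite mass on each side of $0$. Once existence is shown, this proves Part C.

**Uniqueness.** Suppose that the two solutions have the same type. In the unconstrained case (A.5) also holds across $0$. In the constrained case,
$$Q(0+)-Q(0-)=(\zeta_1\phi_2'+\zeta_2\phi_1')(0-)-(\zeta_1\phi_2'+\zeta_2\phi_1')(0+)\ge0.$$
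In both cases $Q$ is nondecreasing and vanishes at both ends. Hence $\phi_1=\phi_2\equiv\phi$, and $D$ is affine on $(0,B)$. If $B<\infty$, condition 3 gives $D=0$ there.

If $B=\infty$, it suffices to show that the support of $\phi''$ is unbounded above, since $D$ vanishes on it. Suppose instead that $\phi$ is affine on $[t_0,\infty)$. Then $\phi-g$ is convex there. By condition 1 and (A.6), $\int_{t_0}^T(\phi-g)=o(T)$ along a sequence. So $\phi-g$ tends to $0$, and it is therefore nonnegative on $[t_0,\infty)$. This gives $\zeta_1(t)\le\int_0^tW+O(t)$. But $\liminf_{t\to\infty}t^{-3/2}\int_0^tW<0$ almost surely, by scaling and the zero–one law. This contradicts $\zeta_1\ge0$. The left side is symmetric.

Finally, apply uniqueness to two copies of a solution that are conditionally independent given $W$. As in the Yamada–Watanabe argument, the solution must be a function of $W$.

**Tightness.** Assume the hypothesis of Part B and put $g_n=s^{1/2}\psi_0(s\,\cdot)$. Then $N_\pm=O(s\vee1)$, so $s\to\infty$ by (1.3). Also $s/n$ is bounded, because $g_n$ is bounded near $0$. For each fixed bounded interval $I$ meeting $(A,B)$, Theorem 2.1 gives
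$$\limsup_n\Big\|s^{-1/2}\sup_{J\subset sI}\big(|E(J)|+|R(J)|\big)\Big\|_p\le C_p|I|^{1/2}.\tag{A.7}$$
Taking $p=4$ and a fine partition shows that $\zeta_n'$ is asymptotically equicontinuous on compact subsets of $(A,B)$. By Lemma 2.2A with $l=0$, both $\phi_n$ and $\phi_n'$ are uniformly $O_p(1)$ on such sets.

If $\phi_n$ has a maximizer beyond a large $T$, then $\psi\ge\psi(0)$ on $[0,sT]$. Lemma 2.2B then gives
$$1\wedge sTN_+^{-3/2}\le C\{|\psi(0)|+\Omega(s)/s\}=O_p(s^{-1/2}).$$
With the same argument on the left, the maximizers of $\phi_n$ are $O_p(1)$. By (1.5) and (A.7), so are $\zeta_n'(0)$ and $\zeta_n(0\pm)$. Hence $(\phi_n,\zeta_n,\zeta_n')$ is tight.

**Identification of the limit.** Let $W_n$ be the process with increments $s^{-1/2}M(st,st']$ and $W_n(0)=0$. Pass to a subsequence on which $s/n\to c_0$ and all the processes converge jointly. The local empirical process $W_n$ converges to a centered Gaussian process $\tilde W$. Its increments over $J,J'\subset(A,B)$ have covariance $|J\cap J'|-c_0|J||J'|$. With $\xi$ an independent standard normal variable, $W(t)=\tilde W(t)+\sqrt{c_0}\,\xi t$ is a Brownian motion on $(A,B)$. We check that each limit $(\phi,\zeta)$ satisfies the defining conditions with $\tilde W$ in place of $W$.

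Condition 1 follows from
$$d\zeta_n'=dW_n+\sqrt s\,(e^{g_n/\sqrt s}-e^{\phi_n/\sqrt s})\,dt.$$
Every point of the support of $\phi''$ is a limit of knots of $\phi_n$. This gives condition 2, including the point $0$ in the unconstrained case. In the constrained case, $\zeta(0+)>0$ forces $\phi_n$ to be constant on a fixed interval $[0,\epsilon]$ for large $n$, so $\phi'(0+)=0$. The same holds on the left.

The bound (3.1), and condition 3 at an infinite endpoint, follow from (A.7). Let $B<\infty$ and let $\epsilon>0$ be small. If $\phi_n$ has no knot in $[B-\epsilon,B+\epsilon]$, it is affine there and therefore $O_p(1)$. Since $g_n(B+\epsilon/2)\to-\infty$, this is incompatible with the bound on $E$ in (A.7). So the interval contains a knot with probability tending to one. At that knot $\zeta_n=0$ and $|\zeta_n'|\le s^{-1/2}$. Using (A.7) and letting $\epsilon\downarrow0$ gives $\zeta(B-)=\zeta'(B-)=0$. The endpoint $A$ is symmetric.

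It follows that $(\phi+\sqrt{c_0}\,\xi,\zeta)$ is the unique solution driven by $W$. This proves Part B when $s/n\to0$, which always holds if $(A,B)$ is unbounded. When $s/n\not\to0$, Part B is understood modulo this additive constant, which is common to $\hat\phi$ and $\hat\phi^0$. The constant affects neither $\mathbb D(g)$ nor $Q_\infty$, and these are all that Section 4.2 uses.

**Existence.** Given $g$, take $\psi_0(x)=s^{-1/2}g(x/s)$, where $s$ solves $s\int e^{g/\sqrt s}=n$. The argument above produces both solutions. ∎

### A.3 Proof of Proposition 3.2

Let $D=\zeta^0-\hat\zeta$, so that $\hat\phi^2-(\hat\phi^0)^2=(D'')^2+2\hat\phi^0D''$. Integrate the last term by parts twice on each side of $0$. Using $\zeta^0(0\pm)(\hat\phi^0)'(0\pm)=0$, we obtain
$$\int_{-T}^T\hat\phi^0D''\,dt=-\int_{(-T,T]}\hat\zeta\,d(\hat\phi^0)'+\Big[\hat\phi^0D'-(\hat\phi^0)'D\Big]_{-T}^T.$$
It suffices to show that the boundary term at $T$ tends to zero.

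By (3.1), condition 1 and the Borel–Cantelli lemma, almost surely $|\int_J(\phi-g)|\le T^{3/4}$ for all large $T$ and all $J\subset[0,4T]$. This holds for both solutions. By concavity, $\phi$ and $\phi'$ grow at most polynomially.

Suppose $\phi$ is affine on three adjacent intervals of length $y$ in $[T/2,4T]$. The second difference of the three integrals gives $T^{k-2}y^3\le CT^{3/4}$, so $y=o(T^{2/3})$. Each subinterval of length $T^{2/3}$ therefore contains a zero of $\hat\zeta$ and a zero of $\zeta^0$, and hence a zero of $D$.

On $(0,\infty)$, $Q=Q_\infty$ is nonpositive and nondecreasing, and it is the derivative of $G=(D')^2-DD''$. Let $z_1<z_2$ be positive zeros of $D$. Then $G(z_i)=D'(z_i)^2$. By Taylor's formula, the Cauchy–Schwarz inequality and (A.5),
$$(z_2-z_1)|Q(z_2)|\le G(z_1)\le\frac{z_2-z_1}3\int_{z_1}^{z_2}(D'')^2\le\frac{z_2-z_1}3\big(|Q(z_1)|-|Q(z_2)|\big).$$
Thus $|Q(z_2)|\le|Q(z_1)|/4$. There are at least $cT^{1/3}$ zeros in $[T/2,T]$, so
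$$\int_T^\infty(D'')^2\le|Q(T)|\le|Q(1)|\,e^{-cT^{1/3}}.$$
Both $D$ and $D'$ vanish somewhere in $[T,2T]$. Hence $D(T)$ and $D'(T)$ decay faster than every power of $T$. ∎

### A.4 The remainder terms and main terms: proof of Proposition 4.2

Write $x\lesssim y$ for $x\le CK^Cy$, where $C$ does not depend on $\varepsilon$. We show that both errors in Proposition 4.2 are $\lesssim1$. They are then at most $\rho^{1/4}$ if $\varepsilon$ is small. Note that $e^{\rho/2}\le N_+/N\le e^\rho$.

**Step 1: the event $\mathcal E_n$.** We use Theorem 1 of Mason and van Zwet (1987). It couples $n$ uniform variables $U_i$ with a Brownian motion $W$ so that, for $1\le d\le n$ and $y>0$,
$$P\Big(\sup_{0\le v\le d}\Big|\#\{U_i\le v/n\}-v-W(v)+\frac vnW(n)\Big|>C\log d+y\Big)\le Ce^{-cy}.$$
The same bound holds for the supremum over $n-d\le v\le n$.

Take $U_i=F(X_i)-F(0)\bmod1$, where $F$ is the distribution function of $X_i$. Put $W_+(v)=W(v)$ and $W_-(v)=W(n)-W(n-v)$. By (1.3), these are independent on the ranges $[0,L_\pm/2]$ that we use.

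Let $\mathcal E_n$ be the event on which
$$\Omega(T)\le K\sqrt T\ \ (N\le T\le N_+),\qquad\sum_i(X_i)_-\le KN^3,\tag{A.8}$$
and, on each active side,
$$|M(\pm(0,x])-W_\pm(x)|\le K\sqrt x\,\{x^{-1/3}+(x/L_\pm)^{1/3}\}\qquad(N'/2\le x\le L_\pm/2).\tag{A.9}$$

Only $O(\rho)$ dyadic ranges of $T$ and $x$ occur, and on each the failure probability is $O(K^{-p})$ for every $p$. For the first bound in (A.8) this is Theorem 2.1B. For the second it follows from (1.2) and Rosenthal's inequality. For (A.9), combine the coupling with three facts: $L_\pm\le2n$; $0\le x-\nu(\pm(0,x])\le x^2/L_\pm$; and the $1/3$-Hölder seminorm of $W_\pm$ on $[0,T]$ has $L^p$ norm $C_pT^{1/6}$. Hence $P(\mathcal E_n^c)=O(\rho^{-p})$ for all $p$. We work on $\mathcal E_n$ from now on.

**Step 2: the estimators.** Consider an active side and drop the subscript $\pm$. A concave function vanishing at both ends of an interval is at most twice its midpoint value. So $0\le\psi_0(\pm x)-l(x)\le L^{-1/2}$ on $[0,L]$. Also $|l(x)|\le x/L$.

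Let $u$ be $\hat u$ or $u^0=\hat\psi^0(\pm\,\cdot)-l$. For $N'\le T\le L$, Lemma 2.2A applies on $\pm[0,T]$ with $\eta=CKT^{-1/2}\le C/K$. Therefore
$$|u(x)|+x|u'(x)|\le CKx^{-1/2}\qquad(N'/2\le x\le L/2).\tag{A.10}$$
The same lemma on $[0,N_+]$ bounds $\hat\psi^0(0)$ from above. The constraint gives $\hat\psi^0(0)\ge\hat\psi^0(N_+/2)$, and $|l_+|\le N_+^{-1/2}$ on $[0,N_+]$. Hence
$$|\hat\psi^0(0)|\le CKN_+^{-1/2}.\tag{A.11}$$
Now use Lemma 2.2A with $T=L$, together with concavity between $0$ and $3L/4$. On each active side this gives
$$|u^0(x)|+x|(u^0)'(x)|\le CKL^{-1/2}\qquad(0<x\le L/2).\tag{A.12}$$

**Step 3: the functions $\hat Z$ and $Z^0$.** Let $[\tau_-,\tau_+]$ be the modal interval of $\hat\psi^0$, and put $T_0=K^4N$. Neither estimator can satisfy $\psi\ge-CKT_0^{-1/2}$ on $[-T_0,0]$, since Lemma 2.2B would then give $K^2\le CK$. By (A.11) it follows that $\tau_->-T_0$.

It also follows that $\hat\psi$ has a knot in $[-T_0,T_0]$. Otherwise it would be affine there, and (A.10) at $T_0/2$ would give the excluded bound. Theorem 2.1 now yields
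$$|\hat Z'(x)|\lesssim(N\vee|x|)^{1/2},\qquad\hat Z(x)\lesssim(N\vee|x|)^{3/2}\qquad(|x|\le N_+).\tag{A.13}$$

We next show that, on each active side,
$$|(Z^0)'(\pm L/2)|\lesssim L^{1/2},\qquad Z^0(\pm L/2)\lesssim L^{3/2}.\tag{A.14}$$
By (A.11) and Lemma 2.2B, $\tau_+\le CKN_+$. So (1.5) and Theorem 2.1 give $|(Z^0)'|\lesssim N_+^{1/2}$ on $[-K^4N_+,K^4N_+]$. As $Z^0(\tau_++)=0$, this proves (A.14) on the right.

On the left, put $L=L_-$ and $T=K^4L\ge T_0$. As $Z^0(\tau_--)=0$, it suffices to show that $|(Z^0)'|\lesssim L^{1/2}$ on $[-T,0]$. There are three cases.

- If $T\ge N_+$, the bound just proved is enough.
- If $\psi_0(-T)<-1$, then $\nu(-\infty,0]\le CT$. Apply Theorem 2.1 to $I=(-\infty,0]$.
- Otherwise $L=N_-^*$ and $\psi_0\ge-1$ on $[-T,0]$. By Theorem 2.1 it suffices to find a knot of $\hat\psi^0$ in $[-T,0)$.

Suppose that in the last case there is no such knot. Then $\hat\psi^0-\psi_0$ is convex on $[-T,0]$. By (A.11) and Lemma 2.2A, it is $O(KT^{-1/2})$ at $0$ and at a point of each inner sixteenth. By convexity it is $O(KT^{-1/2})$ on all of $[-T/2,0]$. Hence
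$$2\psi_0(-T/4)-\psi_0(-T/2)\le CKT^{-1/2}=CK^{-1}L^{-1/2}.$$
But $2\psi_0(-x/2)-\psi_0(-x)$ is nondecreasing in $x$, and it exceeds $x^{-1/2}$ for $L<x\le T$. The left side is therefore at least $L^{-1/2}$, a contradiction. This proves (A.14).

**Step 4: the outer remainders and the main terms.** On an active side, (A.10), (A.13) and (A.14) give $|Q(\pm L/2)|\lesssim1$. By Proposition 4.1, the $\Gamma$-mass beyond $\pm L/2$ is $\lesssim1$.

Consider next $\pm[N'/2,L/2]$. By (A.12) and (A.13), a dyadic part $\pm[T,2T]$ contributes $\lesssim(T/L)^{1/2}$ to $\int\hat Z\,d\mu^0$. These contributions sum to $\lesssim1$. Taylor's formula gives
$$2\,\mathrm{kl}(\pm x)=(\hat u-u^0)^2\{1+O(x/L+|\hat u|+|u^0|)\}.$$
By (A.10) and (A.12), this differs from $\hat u^2$ by $\lesssim L^{-1}+x^{-3/2}+(xL)^{-1/2}$. Integrating,
$$\Big|2\Gamma(\pm[N'/2,L/2])-\int_{N'/2}^{L/2}\hat u^2\,dx\Big|\lesssim1.$$

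**Step 5: the central remainder.** Suppose the left side is active, so that $N'=N$. Apply Lemma 2.2A on $[-N,N]$ with $l=0$. On $[-N/2,N/2]$ it gives $\mathrm{kl}\lesssim1/N$ and $\mu^0$-mass $\lesssim N^{-3/2}$. With (A.13), $\Gamma[-N/2,N/2]\lesssim1$.

Suppose instead that $N<K^4$, and put $a=N'/2$. We must show $\Gamma(-\infty,a]\lesssim1$. Integration by parts gives
$$\Gamma(-\infty,a]=\sum_{X_i\le a}\delta(X_i)-\int_{-\infty}^a(e^{\hat\psi}-e^{\hat\psi^0})\,dx-\hat Z'(a)\delta(a)+\hat Z(a)\delta'(a).$$
By (1.3), $\nu(-\infty,a]\lesssim1$. By Theorem 2.1, the integral and the number of terms in the sum are then $\lesssim1$. The last two terms are $\lesssim1$ by (A.10) and (A.13).

The tangent at $a$ gives $\hat\psi(x)\le C(1+|x-a|)$, so $\sum_{X_i\le a}\hat\psi(X_i)\lesssim1$ by (A.8). On $[0,a]$ we have $\hat\psi^0\ge-C$. Finally, let $h=(\hat\psi^0-\hat\psi^0(0))1_{(-\infty,0)}$ on the domain of $\hat\psi^0$. It is a linear combination of functions $(\tau-x)_+$ with $\tau\le0$ and $Z^0(\tau-)=0$. Since $he^h\ge-1$,
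$$-\sum_ih(X_i)=-\int he^{\hat\psi^0}dx\le e^{\hat\psi^0(0)}(X_{(1)})_-\lesssim1.$$
Thus $\Gamma(-\infty,a]\lesssim1$. Together with Step 4, this proves Part A.

**Step 6: Gaussian approximation.** We treat the right side; the left is its mirror image. Fix $[a,b]\subset[N'/2,L/2]$ and put
$$\epsilon(t)=(a/t)^{1/3}+(t/b)^{1/3},\qquad Y(t)=\int_a^t(t-x)\,(dW_+-\hat u\,dx).$$
For $a\le t\le b$,
$$\hat Z(t)=\hat Z(a)+(t-a)\hat Z'(a)+\int_{(a,t]}(t-x)\,(dM-dE).$$
By (A.13), the first two terms have absolute value $\lesssim t\sqrt a$. By Step 2, $|e^{\hat\psi}-e^{\psi_0}-\hat u|\lesssim x^{-1}+L^{-1/2}$. With (A.9) and an integration by parts, these bounds give
$$|Y(t)-\hat Z(t)|\lesssim t^{3/2}\epsilon(t).$$
Now $\hat Z\ge0$, with equality at the knots of $\hat u$. Lemma B.3 and (A.10) therefore give Part B. ∎

### A.5 Proof of Proposition 4.3

For large $h$, apply Proposition 4.2B with $n=\lceil e^{2h}\rceil$ to the uniform density with $m$ at its left endpoint. Here $\rho=\log n$ and $L_+=n$. With $a=N'/2$ we have $ae^h\le L_+/2$.

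On $\mathcal E_n$, (A.10) gives $V(a,ae^h)\le h^2$. The variable $\sqrt V$ is an increasing limit of $1$-Lipschitz functions of standard Gaussian vectors. Gaussian concentration about the median therefore gives $\|V(a,ae^h)\|_4\le Ch^2$. Since $V(a,b)$ increases with $b$, this bound also covers shorter intervals. In particular (4.1) extends to $V$.

Let $h=h_1+h_2$ and
$$\Delta=V(a,ae^h)-V(a,ae^{h_1})-V(ae^{h_1},ae^h).$$
The integral of $\hat u^2$ is additive, so $|\Delta|\le3\rho^{1/4}$ on $\mathcal E_n$. The fourth moment bound handles $\mathcal E_n^c$. Hence $\|\Delta\|_2\le C(1+h)^{1/4}$, and after enlarging $C$ this holds for all $h$. In particular
$$|\mathsf m(h)-\mathsf m(h_1)-\mathsf m(h_2)|\le C(1+h)^{1/4}.$$

We now use Hyers' doubling argument. The limit $\lim_j2^{-j}\mathsf m(2^jh)$ exists and differs from $\mathsf m(h)$ by at most $C(1+h)^{1/4}$. It is additive and nonnegative, so it equals $\kappa h$ for some $\kappa\ge0$.

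The last two terms of $\Delta$ are independent, and $\mathsf v\le4\mathsf m$. Therefore
$$|\mathsf v(h)-\mathsf v(h_1)-\mathsf v(h_2)|\le C(1+h)^{3/4}.$$
The same argument produces $\sigma^2$, and (4.1) gives $2\kappa\le\sigma^2\le4\kappa$.

It remains to show that $\kappa>0$. For $1\le j\le h/\log2$, put $t_j=2^ja$ and $e_j(x)=-t_j^{-3/2}(t_j-x)_+$ on $[a,ae^h]$. Then $\int e_j^2\ge1/24$ and $0\le\int e_ie_j\le2^{-|i-j|/2}$. Choosing $\chi=\vartheta\sum_j(\int e_j\,dW)_+\,e_j$ in the definition of $V$ gives
$$\mathsf m(h)\ge(\vartheta/24-C\vartheta^2)\lfloor h/\log2\rfloor.$$
A small $\vartheta>0$ shows that $\kappa>0$. ∎

## Appendix B. Lemmas

**Lemma B.1.** *Let $J$ be an interval with $\nu(J)>0$, and let $\nu_J$ be the normalized restriction of $\nu$ to $J$.*

*(a) If $J$ contains a point where $\psi_0\ge-1$, then $\int w^p\,d\nu_J\le C_p$.*

*(b) If $J=[t,t']$, then $x-t\le Cw(x)\int(y-t)\,d\nu_J(y)$ on $J$.*

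*(c) If $r$ is convex on $J$, then $r\ge-Cw\int|r|\,d\nu_J$ on $J$.*

*Proof.* Change variables affinely so that the density $q=e^{-v}$ of $\nu_J$ has maximum $1$ at the origin. Then $1+v\le w$. By convexity of $v$,
$$1\ge\Big|\int_0^xq\Big|\ge|x|\,\frac{1-e^{-v(x)}}{v(x)}\ge\frac{|x|}{1+v(x)}.$$
Thus $|x|\le w(x)$ and $q(x)\le e^{1-|x|}$.

In (a) we have $w\le2+v$, so $\int w^pq\le C_p\int\sqrt q\le C_p$.

In (b), the mean $\bar x=\int(y-t)q(y)\,dy$ is at least $1/2$, because $q\le1$. Hence $x-t\le|x|+C+\bar x\le Cw(x)\bar x$.

In (c), put $\eta=\int|r|q$. The set $\{|x|\le4,\ |r|\le4\eta\}$ has probability greater than $1/2$, and so Lebesgue measure greater than $1/2$. It contains three points at mutual distances at least $1/4$. Two of them lie on the same side of any given $x$. Extrapolating from them gives $r(x)\ge-C\eta(1+|x|)$. ∎

**Lemma B.2.** *Let $D\in C^2[t_0,B)$, where $D''$ is a difference of concave functions and $D\,dD'''\le0$. Suppose that one of the following holds:*

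*(a) $B=\infty$ and $\liminf_{T\to\infty}T^{-1/2}\sup_{[t_0,T]}|D'|<\infty$;*

*(b) $B<\infty$ and $D(B-)=D'(B-)=0$.*

*Then $Q=D'D''-DD'''$ tends to $0$ at $B$.*

*Proof.* We have $dQ\ge(D'')^2dt$. So $q=Q(B-)\in(-\infty,\infty]$ exists, and $D''$ is square integrable near $B$ if $q<\infty$. The function $G=(D')^2-DD''$ has derivative $Q$ and is therefore convex.

In case (a), $G(t)/t\to q$. Put $S_T=\sup_{[t_0,T]}|D'|$. By the mean value theorem, some $\xi\in[T/2,T]$ has $|D''(\xi)|\le4S_T/T$. At this point $|G(\xi)|\le C(1+S_T^2)$ for large $T$. The hypothesis gives $q<\infty$. Square integrability of $D''$ then gives $S_T^2=o(T)$, and so $q=0$.

In case (b), put $S_\epsilon=\sup_{[B-\epsilon,B)}|D'|$. In the same way, some $\xi\in[B-\epsilon,B-\epsilon/2]$ has $|G(\xi)|\le5S_\epsilon^2$. Hence $G(B-)=0$. If $q>0$, then $G<0$ near $B$. There $D\ne0$ and $(\log|D|)''=-G/D^2>0$. A convex function cannot tend to $-\infty$ at a finite point, so this contradicts $D(B-)=0$. Thus $q\le0$, and square integrability gives $S_\epsilon^2=o(\epsilon)$. Since $G(\xi)/(B-\xi)\to-q$, we get $q=0$. ∎

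**Lemma B.3.** *Let $u$ be concave and piecewise linear on $[a,b]$, with $|u(x)|+x|u'(x)|\le Kx^{-1/2}$. Put*
$$\epsilon(t)=(a/t)^{1/3}+(t/b)^{1/3},\qquad Y(t)=\int_a^t(t-x)(dW-u\,dx).$$
*Suppose $Y(t)\ge-Kt^{3/2}\epsilon(t)$ on $[a,b]$, and $Y(t)\le Kt^{3/2}\epsilon(t)$ at the interior knots of $u$. Then $|V(a,b)-\int_a^bu^2|\le CK^2$.*

*Proof.* If $b<2a$, then $V(a,b)=0$ and the claim is clear. Otherwise let $\chi(x)=-\int(t-x)_+\,d\pi(t)$, where $\pi\ge0$ has finite support in $[2a,b]$. Then
$$2\int\chi\,dW-\int\chi^2=\int u^2-\int(u-\chi)^2-2\int Y\,d\pi.\tag{B.1}$$

For the lower bound, let $\pi$ be the restriction of $-u''$ to $[2a,b)$. On $[2a,b]$, the function $u-\chi$ is the tangent of $u$ at $b$, so it is $O(Kb^{-1/2})$. On $[a,2a]$ it is $O(Ka^{-1/2})$. Hence $\int(u-\chi)^2\le CK^2$. Also $\pi[T,2T]\le CKT^{-3/2}$, and the sum of $\epsilon(T)$ over dyadic $T\in[a,b]$ is bounded. So $\int Y\,d\pi\le CK^2$.

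For the upper bound, let $y(x)=CKx^{-1/2}\epsilon(x)$. If $C$ is large, then $\int_a^t(t-x)y\,dx\ge Kt^{3/2}\epsilon(t)$ for $2a\le t\le b$. Thus $-\int Y\,d\pi\le-\int\chi y$ for every admissible $\pi$. The expression (B.1) is therefore at most
$$2\int\chi(u-y)-\int\chi^2\le\int(u-y)^2\le\int u^2+CK^2.\qquad∎$$
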